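# Determination of poroelastic media from local wave measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a fluid-saturated porous solid fill $\mathbb R^n$, $n\ge2$, and obey Biot's equations without friction. Its coefficients are smooth, and known only on a small open set $O$. The data are the displacement and pore pressure on $O$ up to time $2T$, for initial states supported in $O$. Under two mild nondegeneracy conditions, we prove that these data determine every coefficient at each point that the slowest wave reaches from $O$ before time $T$. Nothing is assumed about the rays, the number of pore fluids is arbitrary, and the shear speed may cross the compressional speeds. The proof extends the use of stationary solutions in the scattering control method to equations with many wave speeds.

## 1. Introduction and background

The inverse problem for a hyperbolic system is to find its coefficients from waves generated and recorded in an accessible region. With one wave speed, uniqueness needs no geometric hypothesis, by Belishev's boundary control method [2] and Tataru's unique continuation theorem [22]. Caday, de Hoop, Katsnelson and Uhlmann [10] treated piecewise smooth speeds by a related method for Cauchy data. They isolate a wave field in a small cap by time reversal, locate the cap by pairing the field with the stationary solutions $1,x^1,\dots,x^n$, and then strip layers. The pairing goes back to Belishev and Blagovestchenskii; see [3].

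With several speeds the first step fails. Waves spread at the largest speed, while controllability is guaranteed only at the smallest; see [4, 5, 11]. For isotropic elasticity, which has two speeds, ray methods give uniqueness results for simple metrics [20] and under convex foliation conditions [11, 21, 24]. The static three-dimensional problem with full boundary data was solved recently [14, 19], and fixed-frequency and finite-time results followed [13]. These theorems concern the Lamé system. For recent work on other multi-velocity systems, see [23].

This paper treats Biot's model [9] of waves in porous rock, sediment and bone. It has three speeds, and more when several pore fluids are present [8]. Its characteristics may change multiplicity. An inverse source problem for this model was studied by Carleman estimates in [6]. We know of no earlier theorem determining its coefficients from the response to local sources in dimension $n\ge2$, even under geometric conditions.

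Let $u$ be the displacement of the solid frame. For $N\ge1$ fluids, let $w=(w_1,\dots,w_N)$ be their relative displacements and $p=(p_1,\dots,p_N)$ their pressures. Without friction, the equations are

$$
\begin{aligned}
\rho\,\partial_t^2u+\rho_f\cdot\partial_t^2w&=Lu-\nabla(\alpha\cdot p),\\
\rho_f\,\partial_t^2u+m\,\partial_t^2w&=-\nabla p,\\
\partial_tp&=-M\,\partial_t(\alpha\operatorname{div}u+\operatorname{div}w),
\end{aligned}\tag{1.1}
$$

where $Lu=\nabla(\lambda\operatorname{div}u)+\operatorname{div}\big(\mu(\nabla u+\nabla u^T)\big)$. The *medium* consists of the scalars $\rho,\lambda,\mu$, the $N$-vectors $\rho_f,\alpha$, and the symmetric $N\times N$ matrices $m,M$. For one fluid these are seven functions of $x$.

Fix a bounded nonempty open set $O$. Let $C(t)\varphi$ be the value of $(u,p)$ at time $t$ when the medium starts from rest with $(u,p)=\varphi$. The data are given by the *local measurement operator*

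$$
\mathcal F:\ \varphi\in C_c^\infty(O)\ \longmapsto\ C(t)\varphi\big|_{O},\qquad 0\le t<2T .
$$

Let $D$ be the set of points whose travel time from $O$, at the slowest speed, is less than $T$. Our main result, in brief, is the following.

**Theorem A.** *A smooth medium satisfying conditions (H1) and (H2) of Section 2.1 is determined on $D$ by $\mathcal F$ and its restriction to $O$.*

Condition (H1) says that each compressional wave moves the frame. For one fluid it follows from the usual physical inequalities. Condition (H2) allows two speeds to meet, but not to infinite order. Caustics and trapped rays are permitted. The absence of friction is essential to our proof, which uses conservation of energy.

Instead of isolating a cap, we compare two media with the same data. Time reversal gives an isometry $W$ between their wave fields, and we study how far $W$ moves supports near the edge of the region where the media are known to agree. Call this distance $\delta$, and let $\varepsilon$ be the difference between the media there. Mode conversion seems to allow $\delta$ to be large even when $\varepsilon$ is small. A theorem about closed sets excludes this in dimensions $n\ge2$.

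**Theorem B.** *The distance $\delta$ vanishes to infinite order at the edge. On a slightly smaller region it is bounded by a multiple of $\varepsilon$, up to an error quadratic in $\delta$.*

Stationary solutions give the reverse estimate, with a gain. Rigid motions and constant pressures take the place of the functions $1,x^i$ of [10]. The operator $W$ preserves them, which removes its first moments and makes $\varepsilon$ almost quadratically small. The two estimates together force $\delta=\varepsilon=0$.

Several tools are borrowed. Operators intertwining two media are classical in inverse spectral theory, as in [7]. Reading unique continuation as a constraint on the normals of a support follows [18, §§8.5–8.6]. The penalization arguments are modeled on those for viscosity solutions [12], and the final iteration is De Giorgi's.

Section 2 constructs $W$. Section 3 states both theorems precisely and proves Theorem A. Section 4 supplies the geometric proofs, including that of Theorem B.

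**Notation and conventions.** Functions are real, and *smooth* means $C^\infty$. We write $s_+=\max(s,0)$. A bound $O(r^\infty)$ means $O(r^l)$ for every $l$. The maximum of an empty set of nonnegative numbers is zero.

## 2. Poroelastic waves and time reversal

This section rewrites (1.1) in terms of $z=(u,p)$, a standard reduction [1]. It then collects the facts on propagation and control needed to compare two media.

### 2.1 Coefficients and wave speeds

All coefficients are smooth on $\mathbb R^n$ and bounded with their derivatives. We assume that

$$
\mu,\qquad n\lambda+2\mu,\qquad M,\qquad \begin{pmatrix}\rho&\rho_f^T\\ \rho_f&m\end{pmatrix}
$$

are uniformly positive. Put

$$
\varrho=\rho-\rho_f\cdot m^{-1}\rho_f>0,\qquad \gamma=\alpha-m^{-1}\rho_f,\qquad Gp=\sum_{a=1}^N(\gamma_a\nabla p_a+p_a\nabla\alpha_a).
$$

Eliminating $w$ from (1.1) gives $\partial_t^2z+Az=0$, where

$$
Az=\Big(\mathsf f(z),\ M\big[G^*\mathsf f(z)-\operatorname{div}(m^{-1}\nabla p)\big]\Big),\qquad \mathsf f(z)=\varrho^{-1}(Gp-Lu), \tag{2.1}
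$$

and $G^*$ is the formal adjoint of $G$. In particular, the *stationary* solutions are given by

$$
Az=0\iff Lu=Gp\ \text{ and }\ \operatorname{div}(m^{-1}\nabla p)=0. \tag{2.2}
$$

Give a component index $\iota$ of $z$ the weight $[\iota]=1$ for a displacement and $[\iota]=0$ for a pressure. A matrix differential operator has *weighted order* $k$ if its $(\kappa,\iota)$ entry has order at most $k+[\iota]-[\kappa]$. Its *symbol* is obtained by keeping the terms of exactly that order and replacing $\partial$ by $\xi$. Symbols multiply under composition.

The operator $-A$ has weighted order two. For $|\xi|=1$, its symbol $\mathsf A(\xi)$ acts on the transverse space $\{(u,0):u\perp\xi\}$ as $c_0^2=\mu/\varrho$. On the longitudinal space $\{(\vartheta\xi,p)\}$ it acts on $(\vartheta,p)$ by

$$
\mathsf P=\begin{pmatrix}(\lambda+2\mu)/\varrho&-\gamma^T/\varrho\\ -(\lambda+2\mu)M\gamma/\varrho&Mm^{-1}+M\gamma\gamma^T/\varrho\end{pmatrix}.
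$$

The product $\operatorname{diag}(\lambda+2\mu,M^{-1})\,\mathsf P$ is symmetric and positive. Hence $\mathsf P$ is diagonalizable with positive eigenvalues $c_1^2\le\dots\le c_{N+1}^2$. We call $c_0$ the shear speed and $c_1,\dots,c_{N+1}$ the compressional speeds. The *travel time* of a path is $\int|dx|/\min_{0\le j\le N+1}c_j$. Our hypotheses are:

* **(H1)** No eigenvector of $\mathsf P$ has $\vartheta=0$.
* **(H2)** The function $\det(\mathsf P-c_0^2)$ has no zero of infinite order.

Under (H1) the eigenvalues of $\mathsf P$ are simple, so they and their eigenvectors depend smoothly on the coefficients.

*Remark.* For $N=1$, (H1) means $\gamma\ne0$. In terms of the porosity $\phi$ and tortuosity $\tau$ one has $\gamma=\alpha-\phi/\tau$, which is positive in the physical range $\alpha\ge\phi$, $\tau>1$. Condition (H2) holds, for instance, if the shear speed meets the other speeds transversally or not at all.

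### 2.2 Solution operators and energy

Define the energy inner product by

$$
\langle z,z'\rangle=\int Ez\cdot z'\,dx,\qquad Ez=(-Lu,\,M^{-1}p).
$$

Write $\|z\|_{(k)}=\|u\|_{H^{k+1}}+\|p\|_{H^k}$. Every field below is supported in one large ball. There the energy norm is equivalent to $\|\cdot\|_{(0)}$, by Korn's inequality. Since

$$
\langle Az,z'\rangle=\int\varrho\,\mathsf f(z)\cdot\mathsf f(z')+m^{-1}\nabla p\cdot\nabla p'\,dx,
$$

$A$ is symmetric and nonnegative. Its symbol is invertible, so it is elliptic in the sense of [15]. Thus elliptic regularity holds, with

$$
\|z\|_{(k+2)}\le C\big(\|Az\|_{(k)}+\|z\|_{(0)}\big). \tag{2.3}
$$

In terms of the velocities, the strain and $p$, system (1.1) is symmetric hyperbolic and conserves energy. So $C(t)$ preserves $C_c^\infty$, has finite propagation speed, and is a contraction in the energy norm. Symmetry of $A$ and uniqueness for the Cauchy problem show that $C(t)$ is symmetric, is even in $t$, and satisfies

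$$
2C(t)C(t')=C(t+t')+C(t-t'). \tag{2.4}
$$

We extend $C(t)$ by continuity to compactly supported data of finite energy.

### 2.3 Unique continuation and control

We use the following form of Tataru's theorem, due to Eller, Isakov, Nakamura and Tataru [16]; see also [17, §2].

**Theorem 2.1.** *Let $v=(v_1,\dots,v_k)$ be a smooth solution of*
$$(\partial_t^2-b_i(x)^2\Delta)v_i=\ell_i(x,v,\nabla v),\qquad 1\le i\le k.$$
*Here the $b_i>0$ are smooth, and the $\ell_i$ are linear with smooth time-independent coefficients. Suppose $v$ vanishes on one side of a smooth hypersurface that is noncharacteristic, at a given point, for all $k$ wave operators. Then $v$ vanishes near that point.*

The surface may be timelike for some of the operators and spacelike for the others. We will need that case.

We also use the classical *elliptic continuation* property. A solution of $Lu=0$, or of $\operatorname{div}(m^{-1}\nabla p)=0$, on a connected open set is zero if it vanishes on a ball.

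**Lemma 2.2.** *Let $Z$ be a smooth solution of $\partial_t^2Z+AZ=0$. Suppose a smooth function $\Psi$, restricted to $\operatorname{supp}EZ$, has a local extremum at a point where (H1) holds. Then $|\partial_t\Psi|=c_j|\nabla\Psi|$ there for some $j$.*

*Proof.* For any smooth solution put $\vartheta=\operatorname{div}u$ and $R_{ij}=\partial_ju_i-\partial_iu_j$. Summing over repeated indices, we have $\Delta u_i=\partial_i\vartheta+\partial_jR_{ij}$ and

$$
(Lu)_i=(\lambda+2\mu)\partial_i\vartheta+\mu\,\partial_jR_{ij}+\vartheta\,\partial_i\lambda+(R_{ij}+2\partial_iu_j)\partial_j\mu .
$$

So $\Delta u$ and $\partial_t^2u$ are first-order expressions in $(u,R,\vartheta,p)$. Take the curl and divergence of the equation for $u$. The second derivatives of $u$ arising from $\partial_iu_j\,\partial_j\mu$ cancel in the curl and form $\Delta u$ in the divergence. Modulo first-order expressions, therefore,

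$$
\partial_t^2u=c_0^2\Delta u,\qquad \partial_t^2R=c_0^2\Delta R,\qquad \partial_t^2(\vartheta,p)=\mathsf P\,\Delta(\vartheta,p).
$$

After diagonalizing $\mathsf P$, Theorem 2.1 applies.

Now suppose the conclusion fails. Then $EZ=0$ on one side of a noncharacteristic surface through the point, and there $\partial_t^2Z=-AZ=0$ by (2.2). Since $\partial_t^2Z$ is itself a solution, it vanishes near the point. So $Z=z_0+tz_1$ on a product neighborhood, with $z_0,z_1$ stationary. Their pressures vanish on a ball, hence throughout the neighborhood. By (2.2) again, $EZ=0$ near the point, a contradiction. ∎

For a bounded open set $B$, let $\mathcal R(B,t_0)$ be the energy closure of the span of all $C(t)\varphi$ with $\varphi\in C_c^\infty(B)$ and $|t|<t_0$.

**Lemma 2.3.** *Suppose (H1) holds on an open set $U\supset B$. Let $U'$ consist of the points joined to $B$ by a path in $U$ of travel time less than $t_0$. Then $C_c^\infty(U')\subset\mathcal R(B,t_0)$.*

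*Proof.* First let $Z$ be a smooth solution and $(t',x')\in\operatorname{supp}EZ$. Let $x'$ lie in an open ball in $U$, centered at $x''$, on which all speeds exceed $c$. For small $\eta>0$, minimize

$$
|x-x''|+\big(\eta^2+c^2(t-t')^2\big)^{1/2}
$$

over $\operatorname{supp}EZ$. The minimum is at most $|x'-x''|+\eta$, so it is attained over that ball. By Lemma 2.2 it is attained at $x=x''$. Letting $\eta\to0$, we find $(t'',x'')\in\operatorname{supp}EZ$ with $|t''-t'|\le|x'-x''|/c$. Repeating this along a finely subdivided path shows that, if $EZ=0$ on $(-t_0,t_0)\times B$, then $EZ(0)=0$ on $U'$.

Now let $z\perp\mathcal R(B,t_0)$. By symmetry of $C(t)$, the solution $Z=C(t)z$ has $EZ=0$ on $(-t_0,t_0)\times B$. Its mollifications in time are smooth by (2.3). Applying the previous paragraph to them and passing to the limit gives $Ez=0$ on $U'$. Thus $z\perp C_c^\infty(U')$. ∎

### 2.4 The transfer operator

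From now on we consider two media, labeled 1 and 2, that agree on $O$ and have the same operator $\mathcal F$. Medium 1 satisfies (H1) and (H2), and $D$ is defined using its speeds.

For $\varphi,\psi\in C_c^\infty(O)$ and $|t|,|t'|<T$, identity (2.4) gives

$$
2\langle C_j(t)\varphi,C_j(t')\psi\rangle_j=\big\langle\big(C_j(t+t')+C_j(t-t')\big)\varphi,\psi\big\rangle_j .
$$

The right side is an integral over $O$ and does not depend on $j$. Hence

$$
W:\ C_1(t)\varphi\longmapsto C_2(t)\varphi
$$

extends to a unitary map from $\mathcal R_1(O,T)$ onto $\mathcal R_2(O,T)$. By (2.4),

$$
WC_1(t)=C_2(t)W\quad\text{on }\mathcal R_1(O,T-t_1),\qquad |t|\le t_1<T. \tag{2.5}
$$

By Lemma 2.3, this applies to each $\varphi\in C_c^\infty(D)$ for some $t_1>0$. Differentiating at $t=0$ and using (2.3) repeatedly, we see that $W\varphi$ is smooth and

$$
A_2W\varphi=WA_1\varphi,\qquad \|W\varphi\|_{(2k)}\le C_k\|\varphi\|_{(2k)}. \tag{2.6}
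$$

## 3. Uniqueness by stationary solutions

In this section we prove the main theorem.

**Theorem A.** *Let $n\ge2$ and $N\ge1$. Let two media as in Section 2.1 agree on $O$, and suppose the first satisfies (H1) and (H2). If $\mathcal F_1=\mathcal F_2$, then their coefficients $\rho,\rho_f,m,\lambda,\mu,\alpha,M$ agree on $D$.*

Section 3.1 describes the support of $W$ at the edge of the known region. Section 3.2 approximates $W$ there by a differential operator, and Section 3.3 identifies that operator. Section 3.4 completes the argument by layer stripping.

### 3.1 The edge of the known region

Let $K$ be the largest open subset of $D$ on which the media agree and such that $W\varphi=\varphi$ for all $\varphi\in C_c^\infty(K)$. It exists by a partition of unity, and it contains $O$. Every component of $D$ meets $O$, so it suffices to prove that $\partial K\cap D$ is empty.

Let $x_*\in\partial K\cap D$. By continuity, medium 2 also satisfies (H1) near $x_*$.

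**Lemma 3.1.** *There are a ball $V$ about $x_*$ and $t_1>0$ such that $C_c^\infty(V)\subset\mathcal R_j(O,T-t_1)$ for $j=1,2$. The Schwartz kernels of $W$ and $W^{-1}$ on $\mathbb R^n\times V$ are supported where*
$$|x-y|\le C\operatorname{dist}(y,K\cap V).$$

*Proof.* Choose $t_1$ and $V$ with $C_c^\infty(V)\subset\mathcal R_1(O,T-2t_1)$. Shrink $V$ so that both media satisfy (H1) there and every segment in $V$ has travel time less than $t_1/2$ in both. For a ball $B\subset K\cap V$ and $t\le t_1$, (2.5) gives $W\mathcal R_1(B,t)=\mathcal R_2(B,t)$. By Lemma 2.3,

$$
C_c^\infty(V)\subset\mathcal R_2(B,t_1)\subset W\mathcal R_1(O,T-t_1)=\mathcal R_2(O,T-t_1).
$$

Next take $B=B(y',\eta)$, with $y'\in K\cap V$ and $\eta$ small. Every $\varphi\in C_c^\infty(B(y,\eta))$ lies in $\mathcal R_1(B,t)$ for some $t\le\min\big(t_1,C(|y-y'|+\eta)\big)$. By finite speed, $W\varphi$ is supported within distance $C(|y-y'|+\eta)$ of $y'$. Let $\eta\to0$ and take the infimum over $y'$. The same argument applies to $W^{-1}$. ∎

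Let $S\subset V\times V$ be the support of the kernel of the bilinear form

$$
(\psi,\varphi)\longmapsto\langle W\varphi,\psi\rangle_2=\langle\varphi,W^{-1}\psi\rangle_1 .
$$

Here $x$ is the variable of $\psi$ and $y$ that of $\varphi$. The normals to $S$ obey a form of Snell's law.

**Lemma 3.2.** *If a smooth function $\Psi$, restricted to $S$, has a local maximum at $(x,y)$, then for some $i,j$,*
$$c_i^{(2)}(x)\,|\nabla_x\Psi|=c_j^{(1)}(y)\,|\nabla_y\Psi| .$$

The pairs $i\ne j$ correspond to mode conversion. To handle crossing speeds we choose $x_*$ with some care.

**Definition.** A point $x_*\in\partial K\cap D$ is *regular* if there is a smooth hypersurface through it, with signed distance function $s$, such that near $x_*$:

1. $\{s<0\}\subset K$;
2. in medium 1, $\det(\mathsf P-c_0^2)=s^kb$ for an integer $k\ge0$ and a smooth nonvanishing function $b$.

**Lemma 3.3.** *If $\partial K\cap D$ is nonempty, it contains a regular point.*

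Given such a hypersurface, define in a small neighborhood of $x_*$

$$
q(y)=s(y)+|y-x_*|^2,\qquad Q_r=\{y:\ s(y)\ge0,\ q(y)\le r\}.
$$

The caps $Q_r$ shrink to $x_*$ as $r\to0$. We may assume $|\nabla q|\le2$ and $\nabla q\cdot\nabla s>0$. In particular, the normal segment from any point of $Q_r$ to $\{s=0\}$ stays in $Q_r$. Put

$$
\delta(r)=\max\{|x-y|:\ (x,y)\in S,\ x\in Q_r\text{ or }y\in Q_r\}.
$$

The next theorem holds for arbitrary closed sets.

**Theorem B.** *Let $n\ge2$, let $S\subset V\times V$ be relatively closed, and let $\mathcal A$ be a finite set of smooth positive functions on $V\times V$. Assume:*

* **(S1)** *$|x-y|\le C_0\min(s_+(x),s_+(y))$ on $S$.*
* **(S2)** *At any local maximum on $S$ of a smooth function $\Psi$, one has $|\nabla_y\Psi|=a(x,y)|\nabla_x\Psi|$ for some $a\in\mathcal A$.*
* **(S3)** *For each $a\in\mathcal A$, either $a(y,y)-1=O(|s(y)|^\infty)$, in which case we call $a$ pure, or $a(y,y)-1=s(y)^kb(y)$ with an integer $k\ge0$ and a smooth nonvanishing $b$.*

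*Let $\varepsilon_0(r)$ be the maximum of $|a(y,y)-1|$ over pure $a$ and $y\in Q_r$. Then:*

1. *$|x-y|=O(s_+(y)^\infty)$ as $(x,y)\to(x_*,x_*)$ in $S$. In particular, $\delta(r)=O(r^\infty)$.*
2. *For all sufficiently small $0<r'<r$,*
$$\delta(r')\le C\varepsilon_0(r)+C\Big(\frac{\delta(r)}{r-r'}\Big)^2 .$$

Lemmas 3.2 and 3.3 and Theorem B are proved in Section 4.

Fix a regular point $x_*$ for the rest of this section. After shrinking $V$, our set $S$ satisfies (S1) by Lemma 3.1. It satisfies (S2) with $a_{ij}=c_i^{(2)}(x)/c_j^{(1)}(y)$ by Lemma 3.2.

For (S3), note that the media agree to infinite order on $\{s=0\}$, so each $a_{ii}$ is pure. The compressional speeds are distinct, so at most one factor of $\det(\mathsf P-c_0^2)=\prod_{j\ge1}(c_j^2-c_0^2)$ vanishes at $x_*$. Regularity therefore puts each $a_{ij}$ with $i\ne j$ in the second class.

Let $\varepsilon(r)$ be the maximum over $Q_r$ of the absolute differences between the coefficients of the two media, and put

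$$
\omega(r)=\delta(r)+\varepsilon(r).
$$

Then $\varepsilon_0\le C\varepsilon$, the function $\omega$ is nondecreasing, and $\omega(r)=O(r^\infty)$.

As in [10], the energy inner product detects a field only up to a stationary tail. The next lemma removes that tail.

**Lemma 3.4.** *For a small ball $V_0$ about $x_*$, let $S'\subset\mathbb R^n\times V_0$ be the support of the kernel of $W$. Let $(x,y)\in S'$, and let $0<r'<r$ be small.*

1. *We have $|x-y|\le s_+(y)/2$.*
2. *We have $|x-y|\le\delta(r)$ if $q(y)<r$, and also if $x\in Q_{r'}$ and $2\delta(r)<r-r'$.*

*Proof.* Suppose $|x'-y'|\le d$ whenever $(x',y')\in S$ and $y'\in B(y,\eta)$. For $\varphi\in C_c^\infty(B(y,\eta))$, the field $W\varphi$ has compact support in $V$ by Lemma 3.1. Moreover $E_2W\varphi=0$ outside $\overline B(y,d+\eta)$. The exterior of this ball is connected, so $W\varphi=0$ there by elliptic continuation. With Theorem B(1), this proves (1) and the first case of (2).

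In the remaining case, suppose $q(y)\ge r$. Then $x\ne y$, so $s(y)>0$ by (1). Since $\operatorname{dist}(y,Q_{r'})>\delta(r)$, the compact set $Q_{r'}\times\{y\}$ misses $S$. Thus, for all $\varphi$ supported close to $y$, we have $E_2W\varphi=0$ on a fixed neighborhood of $Q_{r'}$. By (1), $W\varphi=0$ near $\{s=0\}$. Elliptic continuation along normal segments gives $W\varphi=0$ on a fixed neighborhood of $x$. This contradicts $(x,y)\in S'$. ∎

By part (1), $W$ acts on germs at $x_*$: define $Wz$ as the germ of $W(\chi z)$, where $\chi\in C_c^\infty(V_0)$ equals 1 near $x_*$. On germs we have $A_2W=WA_1$, and $Wz=z$ on $\{s<0\}$.

### 3.2 Expansion in moments

It is convenient to organize the error terms algebraically.

**Definition.** For $k=1,2$, let $\mathcal I_k$ consist of the smooth germs $F$ at $x_*$ that vanish on $\{s\le0\}$ and have the following property. For every $0<b<k$ there are $C,J$ such that

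$$
\max_{Q_{r'}}|F|\le C(r-r')^{-J}\omega(r)^b
$$

for all sufficiently small $0<r'<r$. We write $\equiv$ for equality modulo $\mathcal I_2$, entry by entry.

These sets are ideals, and $\mathcal I_1\mathcal I_1\subset\mathcal I_2$. The differences between the coefficients of the two media lie in $\mathcal I_1$.

**Lemma 3.5.** *Each $\mathcal I_k$ is closed under differentiation. A smooth germ $F$ vanishing on $\{s\le0\}$ belongs to $\mathcal I_k$ if either $\nabla F$ or $sF$ does.*

*Proof.* Let $y\in Q_{r'}$ and $h=(r-r')/4$. The ball $B=B(y,h)$ lies in $Q_{(r+r')/2}\cup\{s<0\}$. For every $l\ge2$, interpolation gives

$$
|\nabla F(y)|\le C_l\Big(h^{-1}\|F\|_{L^\infty(B)}+\|F\|_{L^\infty(B)}^{1-1/l}\|F\|_{C^l}^{1/l}\Big).
$$

Taking $l$ large proves the first claim. On $Q_{r'}$, integration along normal segments bounds $|F|$ by $\max_{Q_{r'}}|\nabla F|$, and also by $\max_{Q_{r'}}|\nabla(sF)|$. This proves the rest. ∎

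**Proposition 3.6.** *There is a differential operator $\mathsf W$ of weighted order one such that $Wz\equiv\mathsf Wz$ for every smooth germ $z$. The coefficients of its symbol lie in $\mathcal I_1$.*

*Proof.* Fix a cutoff $\chi$ as above. Let $x\in Q_{r'}$ and $\delta(r)<d<(r-r')/6$. Suppose $f$ is smooth and $f_\iota(y)=O(|y-x|^{j+[\iota]})$ for each $\iota$, where $j\ge0$ is an integer. We claim that

$$
|W(\chi f)_\kappa(x)|\le C\,d^{\,j+[\kappa]}, \tag{3.1}
$$

with $C$ depending on finitely many derivatives of $f$.

Let $\varphi$ be $f$ times a rescaled cutoff that equals 1 on $B(x,2d)$ and is supported in $B(x,3d)$. By Lemma 3.4(2), we have $W(\chi f)(x)=W\varphi(x)$, and $W\varphi$ is supported in $B(x,4d)$. For an even integer $l>n/2$, (2.6) gives

$$
\|W\varphi\|_{(l)}\le C\|\varphi\|_{(l)}\le Cd^{\,j-l+n/2}.
$$

The Sobolev inequality for functions supported in $B(x,4d)$ bounds $|(W\varphi)_\kappa|$ by $Cd^{\,l+[\kappa]-n/2}\|W\varphi\|_{(l)}$. This proves (3.1).

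Now let $e_\iota$ be the standard basis vectors, and define

$$
\mathsf W_{\kappa\iota}=\sum_{|\beta|\le1+[\iota]-[\kappa]}\mathsf w^\beta_{\kappa\iota}(x)\,\partial^\beta,\qquad
\mathsf w^\beta_{\kappa\iota}(x)=\frac1{\beta!}\,W\big(\chi\,(\cdot-x)^\beta e_\iota\big)_\kappa(x).
$$

Expanding $(\cdot-x)^\beta$ shows that these moments are smooth. Also $\mathsf W=I$ on $\{s<0\}$.

Apply (3.1) with $j=1-[\kappa]$ and let $d\downarrow\delta(r)$. This shows that the coefficients of the symbol are $O(\delta(r))$ on $Q_{r'}$. Apply it with $j=2-[\kappa]$ to the Taylor remainder of $z$ at $x$. This shows that $(Wz-\mathsf Wz)_\kappa=O(\delta(r)^2)$ there. If $6\delta(r)\ge r-r'$, the bounds defining $\mathcal I_1$ and $\mathcal I_2$ hold trivially. ∎

From $A_2W=WA_1$ and Lemma 3.5 we obtain $A_2\mathsf Wz\equiv\mathsf WA_1z$ for all $z$. Testing on monomials of increasing degree gives, coefficient by coefficient,

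$$
A_2\mathsf W\equiv\mathsf WA_1. \tag{3.2}
$$

### 3.3 Coefficient recovery

We now bring in the stationary solutions. A *rigid motion* is an affine displacement with antisymmetric gradient. It satisfies $Lu=0$ in every medium.

**Lemma 3.7.** *If $A_1z=0$ near $x_*$ and $z$ has constant pressure, then $Wz$ has the same pressure. If $z=(u,0)$ with $u$ a rigid motion, then $Wz=z$.*

*Proof.* The germ $Wz$ is stationary for medium 2 and equals $z$ on $\{s<0\}$. By (2.2), the difference of the two pressures solves $\operatorname{div}(m_2^{-1}\nabla p)=0$, so it vanishes by elliptic continuation. In the second case the difference of the displacements then solves $L_2u=0$, and it vanishes too. ∎

**Proposition 3.8.** *We have $\mathsf W\equiv I$, and the coefficients of the two media are congruent modulo $\mathcal I_2$.*

*Proof.* Write the symbol of $\mathsf W$ in displacement and pressure blocks as

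$$
X(\xi)=\begin{pmatrix}U(\xi)&H\\ *&*\end{pmatrix},
$$

where $U$ is linear in $\xi$ and $H$ is independent of $\xi$. We first show that $X\equiv0$.

By (3.2), $\mathsf A_2X\equiv X\mathsf A_1$. Both $X$ and $\mathsf A_2-\mathsf A_1$ have coefficients in $\mathcal I_1$, so $X$ commutes with $\mathsf A_1$ modulo $\mathcal I_2$. Fix a unit vector $\xi$, and split $X(\xi)$ into transverse and longitudinal blocks. With $\mathsf P$ and $c_0$ taken from medium 1,

$$
(\mathsf P-c_0^2)X_{LT}\equiv0,\qquad X_{TL}(\mathsf P-c_0^2)\equiv0,\qquad \mathsf PX_{LL}\equiv X_{LL}\mathsf P .
$$

Multiply the first two relations by the adjugate of $\mathsf P-c_0^2$. Its determinant is $s^kb$, by which Lemma 3.5 allows us to divide. Thus $X_{LT}\equiv0$ and $X_{TL}\equiv0$.

The deductions in the next two paragraphs are linear with constant coefficients, so they are valid modulo $\mathcal I_2$. From $X_{TL}\equiv0$, each column of $H$ is parallel to every $\xi$, so $H\equiv0$. Likewise $U(\xi)\xi$ is parallel to $\xi$. Being quadratic, it equals $\ell(\xi)\xi$ for a linear form $\ell$.

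Apply Lemma 3.7 to translations. This shows that the zeroth-order part of the displacement block of $\mathsf W$ is congruent to $I$. Applying it to the rotations $u(y)=(\xi\cdot y)v-(v\cdot y)\xi$ then gives $U(\xi)v\equiv U(v)\xi$. By polarization,

$$
2U(\xi)v\equiv\ell(\xi)v+\ell(v)\xi .
$$

For $v\perp\xi$, the relation $X_{LT}\equiv0$ gives $\xi\cdot U(\xi)v\equiv0$. Hence $\ell\equiv0$ and $U\equiv0$.

The first row $e^TX_{LL}$ is now congruent to zero, where $e=(1,0,\dots,0)^T$. By commutation, $e^T\mathsf P^jX_{LL}\equiv0$ for $0\le j\le N$. The rows $e^T\mathsf P^j$ form an invertible matrix, by (H1) and the Vandermonde determinant. So $X_{LL}\equiv0$, and therefore $X\equiv0$.

We have shown that

$$
\mathsf W(u,p)\equiv(u,\ \mathsf Vu+\mathsf Cp),
$$

with $\mathsf V$ a first-order operator and $\mathsf C$ a matrix. There are local solutions of $L_1u=0$ whose 1-jets at $x_*$ form a basis. Indeed, solve the Dirichlet problem with affine data on a small ball. After rescaling to the unit ball, the solutions converge in $C^1$ to their data as the radius tends to zero. Lemma 3.7 gives $\mathsf Vu\equiv0$ for these solutions, so $\mathsf V\equiv0$.

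For any constant $p$, solve $L_1u=G_1p$ on a ball. Lemma 3.7 gives $\mathsf Cp\equiv p$. Thus $\mathsf W\equiv I$, and (3.2) becomes $A_1\equiv A_2$.

It remains to read the coefficients from (2.1). Call a quantity *matched* if its values in the two media are congruent.

The operator $\varrho^{-1}L$ is matched. Its second-order terms give $\mu/\varrho$ and $\lambda/\varrho$. The coefficient of $\partial_ju_i$ in its $i$th component, for $j\ne i$, is $\partial_j\mu/\varrho$. So $\nabla\log\mu$ is matched. By Lemma 3.5, so are $\mu$, $\varrho$ and $\lambda$. Next $\varrho^{-1}G$ is matched, which gives $\gamma$ and $\nabla\alpha$, hence $\alpha$.

The lower left block $-MG^*\varrho^{-1}L$ is matched. As $L$ is elliptic, comparing its third-order and then its second-order terms shows that $MG^*$ is matched. The lower right block now gives $Mm^{-1}$ and $M\partial_j(m^{-1})$, hence $(\partial_jm)m^{-1}$. Therefore

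$$
\partial_j(m_2^{-1}m_1)=m_2^{-1}\big[(\partial_jm_1)m_1^{-1}-(\partial_jm_2)m_2^{-1}\big]m_1\equiv0 .
$$

So $m$ is matched, and then $M$. Finally, $\rho_f=m(\alpha-\gamma)$ and $\rho=\varrho+\rho_f\cdot m^{-1}\rho_f$. ∎

### 3.4 Uniqueness and layer stripping

The estimates now close. Each time the cap is made slightly smaller, $\omega$ is replaced by a higher power of itself. Since it starts out very small, it reaches zero before the cap disappears.

*Proof of Theorem A.* Suppose $\partial K\cap D$ is nonempty, and take a regular point $x_*$. Proposition 3.8 gives

$$
\varepsilon(r')\le C(r-r')^{-J}\omega(r)^{3/2}.
$$

Use this between $(r+r')/2$ and $r$, and use Theorem B(2) between $r'$ and $(r+r')/2$. Enlarging $C$ and $J$, we obtain

$$
\omega(r')\le C(r-r')^{-J}\omega(r)^{3/2}
$$

for all small $0<r'<r$. Put $\omega_j=\omega\big(r(1+2^{-j})/2\big)$. Then

$$
\omega_{j+1}\le C'r^{-J}2^{Jj}\omega_j^{3/2}.
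$$

Since $\omega(r)=O(r^\infty)$, we can fix $r$ with $C'r^{-J}\omega_0^{1/2}\le4^{-J}$. Induction gives $\omega_j\le4^{-Jj}\omega_0$, so $\omega(r/2)=0$.

Thus the media agree near $x_*$. Also $\mathcal I_2=\{0\}$, so $\mathsf W=I$ near $x_*$. Let $\varphi$ be supported in a sufficiently small fixed ball about $x_*$. Lemma 3.4 gives $\operatorname{supp}W\varphi\subset\operatorname{supp}\varphi$, and $W\varphi=\varphi$ on $\{s<0\}$. Letting $d\to0$ in (3.1) gives $W\varphi=\mathsf W\varphi$ on $Q_{r/4}$. Hence $W\varphi=\varphi$. So $x_*\in K$, a contradiction. ∎

*Remark.* If the media are known to agree outside a bounded set, Theorem A identifies them everywhere from measurements of finite duration on any ball in the known region.

## 4. Geometric proofs

This section proves the three results used in Section 3.1.

### 4.1 Normals and regular points

*Proof of Lemma 3.2.* Let $\Sigma\subset(-t_1,t_1)\times V\times V$ be the support of the kernel of

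$$
\langle C_2(t)W\varphi,\psi\rangle_2=\langle\varphi,C_1(t)W^{-1}\psi\rangle_1 . \tag{4.1}
$$

The equality follows from (2.5) and Lemma 3.1. Both solutions in (4.1) are smooth, by (2.5) and (2.3). The form is continuous in $t$ and equals $\langle W\varphi,C_2(t)\psi\rangle_2$. So finite speed gives $\Sigma\cap\{t=0\}=\{0\}\times S$.

Suppose a smooth function $\Phi$ has a local maximum on $\Sigma$ at $(t_0,x_0,y_0)$. Subtracting the fourth power of the distance to that point, we may assume the maximum is strict. Choose $\varphi_k\in C_c^\infty(B(y_0,1/k))$ such that

$$
F_k=\operatorname{supp}E_2C_2(\cdot)W\varphi_k
$$

contains a point within $1/k$ of $(t_0,x_0)$. For every $(t,x)\in F_k$ near $(t_0,x_0)$, there is $y\in\operatorname{supp}\varphi_k$ with $(t,x,y)\in\Sigma$.

Maximize $\Phi(\cdot,\cdot,y_0)$ over the part of $F_k$ in a small fixed closed ball about $(t_0,x_0)$. Any limit $(t,x)$ of maximizers has $(t,x,y_0)\in\Sigma$ and $\Phi(t,x,y_0)\ge\Phi(t_0,x_0,y_0)$. Hence the maximizers converge to $(t_0,x_0)$, and Lemma 2.2 applies to them for large $k$. We pass to the limit, and argue in the same way with the right side of (4.1). At $(t_0,x_0,y_0)$ this gives

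$$
c_i^{(2)}|\nabla_x\Phi|=|\partial_t\Phi|=c_j^{(1)}|\nabla_y\Phi|\quad\text{for some }i,j. \tag{4.2}
$$

Now let $\Psi$ have a local maximum on $S$ at $(x_0,y_0)$, again made strict. The maximizers of $\Psi(x,y)-kt^2$ on $\Sigma$, in a small compact neighborhood, converge to $(0,x_0,y_0)$ as $k\to\infty$. Apply (4.2) to them, discard the middle term, and pass to the limit. ∎

*Proof of Lemma 3.3.* Put $f=\det(\mathsf P-c_0^2)$ in medium 1. Choose $x_0\in\partial K\cap D$ at which the order of vanishing $k$ of $f$ is least. It is finite by (H2).

If $k=0$, take a point of $K$ close to $x_0$ and the largest ball about it contained in $K$. Any point of $\partial K$ on its boundary sphere is regular.

Suppose $k\ge1$. The order of vanishing is upper semicontinuous, so it equals $k$ at all points of $\partial K$ near $x_0$. Some derivative of $f$ of order $k-1$ has nonzero gradient at $x_0$. Its zero set $Y$ is a smooth hypersurface containing $\partial K$ near $x_0$. Choose a neighborhood that $Y$ divides into two connected sides. Each side is contained in $K$ or disjoint from $\overline K$, and at least one is contained in $K$.

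If both are, the media agree near $x_0$ by continuity, and Lemma 3.1 shows that $W$ does not enlarge supports there. For $\varphi$ supported near $x_0$ we then have $W\varphi=\varphi$ off $Y$, hence everywhere by smoothness. This gives $x_0\in K$, which is false.

So exactly one side lies in $K$, and $Y=\partial K$ near $x_0$. Then $f$ vanishes to order exactly $k$ along $Y$. Taylor's formula gives $f=s^kb$ with $b(x_0)\ne0$, so $x_0$ is regular. ∎

### 4.2 Exclusion of mode conversion

Throughout the proof of Theorem B, write $v=x-y$, $s=s(y)$ and $\nu=\nabla s(x_*)$. By (S1), $v=0$ on $S$ unless $s>0$. Also, the part of $S$ over a small compact set of $y$ near $x_*$ is compact.

Fix a finite spanning set $\Theta=-\Theta$ of unit vectors, none orthogonal to $\nu$. There is $c>0$ with

$$
\max_{\theta\in\Theta}\theta\cdot v\ge c|v|\qquad\text{for all }v .
$$

The idea for part (1) is that a converted front must be present in every direction if it is present in one, because the sphere is connected. This is incompatible with (S1).

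*Proof of Theorem B(1).* All limits are taken as $(x,y)\to(x_*,x_*)$ in $S\cap\{s>0\}$. If no such sequence exists, there is nothing to prove. We know that $v=O(s)$, and we show for each integer $l\ge1$ that

$$
v=O(s^l)\ \Longrightarrow\ v=o(s^l)\ \Longrightarrow\ v=O(s^{l+1}).
$$

*First implication.* Let $\Gamma$ be the compact set of limit points of $v/s^l$. Its support function $h(\theta)=\max_{\zeta\in\Gamma}\theta\cdot\zeta$ is continuous on the unit sphere. We must show that $h=0$.

Fix a unit vector $\theta$ and put $F=\theta\cdot v/s^l$. Choose $(x_i,y_i)\to(x_*,x_*)$ along which $F\to h(\theta)$, and put $s_i=s(y_i)$. On $S\cap\{|y-y_i|\le s_i/2\}$, the maximum of $F-F(x_i,y_i)$ tends to zero. Choose $\eta_i\to0$ greater than four times that maximum. Then

$$
F-\eta_i|y-y_i|^2/s_i^2
$$

attains its maximum on this set at a point with $|y-y_i|<s_i/2$, and $F\to h(\theta)$ along these points. Multiplying the gradient by $s^l$ and applying (S2) gives

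$$
\big|\theta+s^{l-1}\big(l\,h(\theta)\nu+o(1)\big)\big|=a(x,y)=a(y,y)+O(s^l). \tag{4.3}
$$

We may take $a$ fixed along a subsequence.

Suppose $l\ge2$. Then (4.3) gives

$$
l\,h(\theta)\,\theta\cdot\nu=\lim\frac{a(y,y)-1}{s^{l-1}} .
$$

By (S3), this finite limit is zero or one of finitely many numbers $b(x_*)$. The left side is continuous on the connected sphere and vanishes when $\theta\perp\nu$. So it vanishes identically, and $h=0$.

Suppose $l=1$. Then $|\theta+h(\theta)\nu|$ takes finitely many values, so it is a constant $a_0$. Let $\theta'$ be the part of $\theta$ orthogonal to $\nu$, and put $g(\theta)=\theta\cdot\nu+h(\theta)$. Then

$$
|\theta'|^2+g(\theta)^2=a_0^2 .
$$

We claim that $1+\nu\cdot\zeta>0$ for every $\zeta\in\Gamma$. This is clear for $\zeta=0$. Otherwise (S1) gives $1+\nu\cdot\zeta=\lim s(x)/s(y)\ge|\zeta|/C_0$.

It follows that $g(\nu)>0>g(-\nu)$. So $g$ has a zero, and $a_0\le1$. Taking $\theta\perp\nu$ gives $a_0\ge1$. Thus $g(\theta)^2=(\theta\cdot\nu)^2$. On each open hemisphere the sign of $g$ is its sign at the pole. Hence $g(\theta)=\theta\cdot\nu$, and $h=0$.

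*Second implication.* Suppose it fails. Then there are $\theta\in\Theta$ and $(x_i,y_i)\to(x_*,x_*)$ with

$$
\Lambda_i=\tfrac12\,\theta\cdot(x_i-y_i)/s(y_i)^{l+1}\to\infty .
$$

Put $q_i=s+|y-y_i|^2$. Maximize $\theta\cdot v-\Lambda_iq_i^{l+1}$ over the part of $S$ where $s\ge0$ and $y$ lies in a small fixed closed ball about $x_*$. The maximum is positive. So at the maximizer $s>0$ and $\Lambda_iq_i^{l+1}<|v|$. In particular $q_i\to0$, and the maximizers converge to $(x_*,x_*)$.

At these points put $\sigma=(l+1)\Lambda_iq_i^l$. Then

$$
\sigma\le(l+1)|v|/s=o(s^{l-1}),\qquad \sigma/s^l\to\infty .
$$

By (S2),

$$
a(y,y)+o(s^l)=a(x,y)=|\theta+\sigma\nabla q_i|=1+\sigma\big(\theta\cdot\nu+o(1)\big).
$$

Along a subsequence with $a$ fixed, $a(y,y)-1$ is therefore $o(s^{l-1})$ but not $O(s^l)$. This contradicts (S3).

Finally, (S1) gives $s_+(y)\le(1+C_0)s_+(x)$ on $S$. So $\delta(r)=O(r^\infty)$. ∎

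### 4.3 The displacement estimate

*Proof of Theorem B(2).* The hypotheses are preserved when $x$ and $y$ are interchanged and $a(x,y)$ is replaced by $1/a(y,x)$. So it suffices to bound

$$
\delta'=\max\{|v|:\ (x,y)\in S,\ y\in Q_{r'}\}.
$$

Assume $\delta'>0$. Put $\eta=\delta(r)/(r-r')$. We may also assume that $\eta$ is below a small fixed constant, since otherwise the estimate is trivial.

Choose a smooth nondecreasing function $g$ with $g=0$ on $(-\infty,r']$, $g(r)=\delta(r)$ and $g'\le2\eta$. Let $\Lambda$ be a large constant, fixed below, and assume $\Lambda r\le1$. Maximize

$$
\Psi=e^{-\Lambda q(y)}\,\theta\cdot v-g(q(y))
$$

over $\theta\in\Theta$ and $(x,y)\in S$ with $y\in Q_r$. The maximum is at least $c\delta'/e>0$. So at a maximizer,

$$
s>0,\qquad q(y)<r,\qquad \theta\cdot v\ge c|v|,\qquad \delta'\le C|v| .
$$

Condition (S2) applies there and gives

$$
a(x,y)=|\theta+\sigma\nabla q|,\qquad \sigma=\Lambda\,\theta\cdot v+e^{\Lambda q}g'(q).
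$$

Note that $c\Lambda|v|\le\sigma\le7\eta$.

Near $x_*$, the numbers $\theta\cdot\nabla q$ are bounded away from zero. Since $\sigma$ is small, $|a(x,y)-1|$ is comparable to $\sigma$, with constants independent of $\Lambda$. Also

$$
|a(x,y)-a(y,y)|\le C|v|\le C\sigma/\Lambda .
$$

Fixing $\Lambda$ large, we conclude that $|a(y,y)-1|$ is comparable to $\sigma$.

If $a$ is pure, then $|v|\le C\sigma\le C\varepsilon_0(r)$. Otherwise (S3) gives $s^k\le C\sigma$, and part (1) gives

$$
|v|\le Cs^{2k}\le C\sigma^2\le C\eta^2 .
$$

In either case the required bound on $\delta'$ follows. ∎
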